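# The exact rate of Gaussian approximation for robust means in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each coordinate of a random vector in $\mathbb R^d$ has a bounded standardized moment of order $p>2$, that the covariance is arbitrary, and that an adversary replaces $m$ of the $n$ observations. We prove that the trimmed mean has a Gaussian approximation over rectangles with error at most $C\sqrt{n\log d}\,((m+\log d)/n)^{1-1/p}$. We also prove a matching lower bound for all estimators and all $n$, $m$ and $d\ge2$. In particular, the dimension threshold is exactly $\log d=o(n^{(p-2)/(3p-2)})$ for every $p>2$; this was previously known for $p\le4$. The main tool is a central limit theorem for unrestricted covariance with no logarithmic loss.

## 1. Introduction

### Setting

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$, $d\ge2$, with mean $\mu$, covariance $\Sigma$ and $\sigma_j^2=\Sigma_{jj}>0$. The matrix $\Sigma$ may be singular. Assume that, for some $p\in(2,\infty)$,
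$$\|X_{1j}-\mu_j\|_{L^p}\le\nu\sigma_j\qquad(j\le d).\tag{1}$$
Let $Z\sim N(0,\Sigma)$. Its *width* $g=\mathbb E\max_j|Z_j|/\sigma_j$ satisfies $\sqrt{2/\pi}\le g\le2\sqrt{\log d}$.

We observe arbitrary random vectors $X'_1,\dots,X'_n$ such that $X'_i\ne X_i$ for at most $m$ indices. Let $X'_{(1)j}\le\dots\le X'_{(n)j}$ be the ordered values of coordinate $j$. The trimmed and winsorized means are
$$T_j=\frac1{n-2k}\sum_{i=k+1}^{n-k}X'_{(i)j},\qquad T_j^W=\frac{(n-2k)T_j+kX'_{(k+1)j}+kX'_{(n-k)j}}n .$$

Write $\rho(U,V)$ for the supremum of $|\mathbb P(U\in A)-\mathbb P(V\in A)|$ over rectangles $A$, and $\rho_0(U,V)$ for the supremum over orthants $\{y\le c\}$. Constants $C$, and small scalar constants $c$, are absolute. Constants $C_p$ depend only on $p$.

### Previous results

Resende [1, Theorem 2.1] takes $m=\lfloor\varepsilon n\rfloor$ and $k=m+\max\{m,\lceil\log nd\rceil\}$. He bounds the Kolmogorov distance between $\max_j\sqrt n(T_j-\mu_j)$ and $\max_jZ_j$ by a moment-dependent multiple of
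$$\Big(\frac{\log^{5-2/p}(nd)}{n^{1-2/p}}\Big)^{1/4}+\Big(\frac{\log^{3-2/p}(nd)}{n^{1-2/p}}\Big)^{1/2}+\varepsilon^{1-1/p}\sqrt{n\log(nd)}.\tag{2}$$
Under side conditions, he also shows that $\varepsilon^{1-1/p}\sqrt{n\log d}\to0$ is necessary. Kock and Preinerstorfer [2] obtain comparable bounds over rectangles. Both results require $\log d=o(n^{(p-2)/(5p-2)})$.

The best dimension conditions I know of are due to Kock [3]; I follow the account in [4, §1.1]. He proves that
$$\log d=o\big(n^{(p-2)/(3p-2)}\big)\tag{3}$$
is necessary for any statistic, even over mean-zero laws. He also proves that (3) suffices for winsorized means when $p\le4$. For $p>4$ his sufficient condition is stronger:
$$\log d=o\big(n^{(p-2)/(3p-2)}/(\log n)^{p/(3p-2)}\big).$$

For ordinary sums with unrestricted covariance, the $n^{-1/4}$ rate was recently improved by Gao and Zhang [5], Lopes and Masini [6], and Chernozhukov, Chetverikov, Kato and Koike [7]. For a standardized sum whose summands are bounded by $b$, the best bound [7, Theorem 1] is
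$$C\,g\,bL\sqrt{1+\log_+\big(1/(b\sqrt L)\big)},\qquad L=\log(ed).$$
Applied to truncated data, its last factor costs up to $\sqrt{\log n}$. This is exactly the size of the gap in [3].

### New results

**Theorem A.** *Assume (1), and let $k$ be an integer with $m+\max\{m,\log d\}\le k<n/2$. Then*
$$\rho\big(\sqrt n(T-\mu),Z\big)\le C_p\,\nu\,g\,\sqrt n\,(k/n)^{1-1/p}.$$
*The same bound holds for $T^W$.*

With Resende's choice of $k$, this removes the leading term of (2) and doubles the exponent of $n$. The estimator does not use $p$, $\nu$ or $\Sigma$.

The bound is optimal among all estimators. Let $\mathcal P$ be the class of laws satisfying (1) and $g\le\gamma$, where $\gamma=\infty$ is allowed. Define
$$\mathfrak R=\inf_{\hat\mu}\ \sup_{P\in\mathcal P}\ \sup_{X'}\ \rho\big(\sqrt n(\hat\mu(X')-\mu),Z\big),$$
where $\hat\mu$ may be randomized and may depend on $p,\nu,\gamma,m$.

**Theorem B.** *Let $p>2$, $\nu\ge2\|N(0,1)\|_{L^p}$ and $\gamma\in[3,\infty]$. For $n\ge1$, $d\ge2$ and $0\le m\le n$, put*
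$$\delta=\nu\,\min\{\gamma,\sqrt{\log d}\}\,\sqrt n\,\Big(\frac{m+\log d}n\Big)^{1-1/p}.$$
*Then $c\min\{1,\delta\}\le\mathfrak R\le C_p\min\{1,\delta\}$.*

In particular, fix $p,\nu$ and let $\gamma=\infty$. Then $\mathfrak R\to0$ **if and only if** (3) holds and $(m/n)^{1-1/p}\sqrt{n\log d}\to0$. This closes the gap in [3] for $p>4$. Theorem B also gives the exact order of the error at every sample size.

The upper bounds rest on the following central limit theorem.

**Theorem C.** *Let $p\in(2,\infty)$. Let $\xi_1,\dots,\xi_n$ be i.i.d. centered vectors in $\mathbb R^D$, and let $\Lambda\ge\log(eD)$. Suppose that for all $j$,*
$$n\mathbb E\xi_{1j}^2=1,\qquad|\xi_{1j}|\le b,\qquad n\mathbb E|\xi_{1j}|^p\le\Lambda b^p.$$
*Let $Z$ be centered Gaussian with the covariance of $\sum_i\xi_i$, and let $g=\mathbb E\|Z\|_\infty$. Then $\rho_0(\sum_i\xi_i,Z)\le C_p\,g\,b\Lambda$.*

There are two further consequences.

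**Corollary D (sample mean).** *If $\mathbb E\max_j|(X_{1j}-\mu_j)/\sigma_j|^p\le\nu^p$, then*
$$\rho\Big(n^{-1/2}\sum_i(X_i-\mu),Z\Big)\le C_p\,\nu g\,(\log d)^{1-1/p}\,n^{-1/2+1/p}.$$

For i.i.d. data, this removes the factor $(\log en)^{1/2-1/p}$ that separates the upper bound of [7, Theorem 2(i)] from the lower bound in that paper.

**Corollary E (bootstrap).** *Assume (1). Let $n'=\lfloor n/2\rfloor$ and $m+\max\{m,\log2d\}\le k<n'/2$. Let $T^*$ be the $k$-trimmed mean of the vectors $\epsilon_i(X'_{2i-1}-X'_{2i})/\sqrt2$, $i\le n'$, where the $\epsilon_i$ are i.i.d. uniform signs independent of the data. Then*
$$\mathbb E\sup_t\Big|\mathbb P\big(\sqrt{n'}\|T^*\|_\infty\le t\mid X'\big)-\mathbb P\big(\sqrt n\|T-\mu\|_\infty\le t\big)\Big|\le C_p\big(\nu g\sqrt n(k/n)^{1-1/p}\big)^{1/3}.$$

Thus simultaneous confidence intervals can be calibrated from the data throughout the optimal range. I do not claim that the exponent $1/3$ is sharp. Also, $C_p$ grows with $p$, so the conjecture in [7] for bounded summands is not settled here.

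### Method and credit

Several ingredients come from earlier work:

- Log-concavity of the partial derivatives of a smoothed orthant, and their Fisher information, are used in [6].
- Logistic smoothing and bounds by thin boundary layers are used in [7].
- Lemma 1 follows Nazarov's normal-cone argument [8]. Related estimates appear in [5, 6, 7].
- Averaging over the level of the orthant is the mixed smoothing of [9].
- The comparison of trimming with truncation comes from [1, 10, 11].
- The planted-coordinate use of Fano's inequality is as in [12]. Rare perturbations of a common component are used for lower bounds in [4].

The main new step is Lemma 4. It bounds a Lindeberg remainder by a Fisher information and an increment that telescopes, and it treats the size of each coordinate of the summand separately. At interpolation time $t$ we can therefore replace $b$ by $bt^{1/p}$. The divergent integral $\int dt/t$ becomes $\int t^{1/p-1}dt$.

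## 2. Gaussian estimates

In Sections 2 and 3, $Z\sim N(0,\Sigma)$ takes values in $\mathbb R^D$ and has unit variances. Put
$$g=\mathbb E\|Z\|_\infty,\quad L=\log(eD),\quad\Psi(c)=\mathbb P(Z\le c),\quad\mathcal L=\sum_{j,l}\Sigma_{jl}\partial_j\partial_l .$$
Let $\mathbf 1=(1,\dots,1)$ and $\chi_c(y)=\max_j(y_j-c_j)$. Since $\chi_c$ is 1-Lipschitz for $\|\cdot\|_\infty$, any random vectors $Y,Y'$ satisfy
$$|\mathbb P(Y\le c)-\mathbb P(Y'\le c)|\le\mathbb P\big(|\chi_c(Y)|\le\|Y-Y'\|_\infty\big).\tag{4}$$

**Lemma 1.** *Let $\Sigma$ be nonsingular, $q_j=\partial_j\Psi$ and $q=\sum_jq_j$. Then $q_j\le(2\pi)^{-1/2}$ and $q\le g$. Moreover, for every $R\ge1$,*
$$-\mathcal Lq(c)\le q(c)+9R^3\big[\Psi(c+\mathbf 1/R)-\Psi(c)\big]+D^2Re^{-R^2/2}.$$

*Proof.* Write $Z_j=\langle a_j,N\rangle$, where $N$ is standard Gaussian and the $a_j$ are linearly independent unit vectors. Let $\Pi=\{x:\langle a_j,x\rangle\le c_j\ \forall j\}$. For a set $J$ of one or two indices, define:

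- $F_J$, the set of points of $\Pi$ at which exactly the constraints in $J$ are active;
- $C_J=\{\sum_{j\in J}s_ja_j:s_j>0\}$;
- $v_J$, the point of $\operatorname{span}(a_j:j\in J)$ with $\langle a_j,v_J\rangle=c_j$ for $j\in J$;
- $P_J=\mathbb P(Z_l<c_l\ \forall l\notin J\mid Z_j=c_j\ \forall j\in J)$.

If $x\in F_J$ and $y\in C_J$, the point of $\Pi$ nearest to $x+y$ is $x$. So the sets $F_J+C_J$ are disjoint from each other and from $\Pi$. Let $\varphi_r$ be the standard Gaussian density in dimension $r$. Orthogonal decomposition gives, for Borel $A\subset C_J$,
$$\mathbb P(N\in F_J+A)=P_J\int_A\varphi_{|J|}(v_J+y)\,dy.$$
Since $\int_{c_j}^\infty s\varphi_1(s)\,ds=\varphi_1(c_j)$, we get
$$q_j=P_j\varphi_1(c_j)=\mathbb E[Z_j;\,N\in F_j+C_j].$$
This proves the first two claims.

The quantity $P_j$ does not change when $c$ moves along the $j$th column of $\Sigma$. Hence $\sum_l\Sigma_{jl}\partial_lq_j=-c_jq_j$. Writing $w_{jl}=\partial_j\partial_l\Psi$, we obtain
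$$\mathcal L\Psi=-\sum_jc_jq_j,\qquad\sum_l\partial_lq_j=-c_jq_j+\sum_{l\ne j}(1-\Sigma_{jl})w_{jl}.$$
Differentiating the first identity in direction $\mathbf 1$ gives
$$-\mathcal Lq=q-\sum_jc_j^2q_j+\sum_{j<l}(c_j+c_l)(1-\Sigma_{jl})w_{jl}.$$

Fix $J=\{j,l\}$, and put $v=v_J$ and $\theta=\arccos\Sigma_{jl}$. Then $w_{jl}=P_J\varphi_2(v)/\sin\theta$ and $c_j+c_l=\langle a_j+a_l,v\rangle\le2|v|\cos(\theta/2)$. So the term indexed by $J$ is at most $\theta|v|P_J\varphi_2(v)$.

If $|v|>R$, this is at most $Re^{-R^2/2}$. If $|v|\le R$, consider the sector $A=C_J\cap\{|y|\le1/R\}$. It has area $\theta/(2R^2)$, and on it $\varphi_2(v+y)\ge e^{-3/2}\varphi_2(v)$. The term is then at most $2e^{3/2}R^3\,\mathbb P(N\in F_J+A)$. These events are disjoint and lie in $\{Z\le c+\mathbf 1/R\}\setminus\{Z\le c\}$. Summing over $J$ and using $2e^{3/2}<9$ finishes the proof. ∎

Integrate $q\le g$, and approximate a singular $\Sigma$ by nonsingular ones. For every $\Sigma$, $c$ and $s\ge0$ this gives
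$$\Psi(c+s\mathbf 1)-\Psi(c)\le gs,\qquad\mathbb P(|\chi_c(Z)|\le s)\le2gs.\tag{5}$$

**Lemma 2.** *If $(Z,Y)$ is jointly centered Gaussian and $\max_j\operatorname{Var}Y_j\le r^2$, then $\rho_0(Z+Y,Z)\le Cgr\sqrt L$.*

*Proof.* Tilting the probability measure by $e^{\pm sY_j/r^2}$ only translates $Z$, so (5) holds under the tilted measure. Thus
$$\mathbb P\big(\|Y\|_\infty>s,\ |\chi_c(Z)|\le2s\big)\le\sum_{j,\pm}e^{-s^2/r^2}\,\mathbb E\big[e^{\pm sY_j/r^2};|\chi_c(Z)|\le2s\big]\le8Dgs\,e^{-s^2/(2r^2)}.$$
Sum over $s=2^is_0$, $i\ge0$, with $s_0=r\sqrt{2L}$. Add $\mathbb P(|\chi_c(Z)|\le s_0)\le2gs_0$ and apply (4). ∎

## 3. Proof of Theorem C

### 3.1 The test function

Let $E_0,\dots,E_D$ be independent standard exponential variables, and put $U_j=b\log(E_j/E_0)$. Then
$$\phi(y):=\Big(1+\sum_je^{y_j/b}\Big)^{-1}=\mathbb P(y\le U).$$
For $t\ge0$ define
$$\phi_t(y)=\mathbb E\phi(y+\sqrt tZ),\qquad u_{j,t}=-\partial_j\phi_t,\qquad f_t=\sum_ju_{j,t},\qquad I_t=\sum_ju_{j,t}\,|\Sigma^{1/2}\nabla\log u_{j,t}|^2.$$

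The function $u_{j,0}=b^{-1}e^{y_j/b}\phi^2$ is positive and log-concave, and its logarithm is $(3/b)$-Lipschitz for $\|\cdot\|_\infty$. All three properties pass to $u_{j,t}$. For log-concavity this is Prékopa's theorem that marginals of log-concave functions are log-concave. We also have $\partial_tf_t=\frac12\mathcal Lf_t$.

**Lemma 3.** *Let $0<t\le1$ and $\ell_t=L+\log(1/t)$. Let $W$ be a random vector with $\sup_c\mathbb Ef_t(W-c)\le K$, where $K\ge1$. Then*
$$\mathbb EI_t(W)\le CK\ell_t/t,\qquad-\mathbb E\mathcal Lf_t(W)\le CK\ell_t/t.$$

*Proof.* Put $R=2\sqrt{\ell_t}$. It suffices to prove the pointwise bounds
$$I_t\le\frac4t(\ell_tf_t+1),\qquad-\mathcal Lf_t(y)\le\frac{f_t(y)}t+\frac{9R^3}{t^{3/2}}\int_0^{\sqrt t/R}f_t(y-s\mathbf 1)\,ds+R.\tag{6}$$
By continuity in $\Sigma$, we may assume that $\Sigma$ is nonsingular.

We have $\phi_t(y)=\mathbb E\Psi((U-y)/\sqrt t)$. Hence
$$u_{j,t}(y)=t^{-1/2}\,\mathbb Eq_j\Big(\frac{U-y}{\sqrt t}\Big),\qquad\mathcal Lf_t(y)=t^{-3/2}\,\mathbb E(\mathcal Lq)\Big(\frac{U-y}{\sqrt t}\Big).$$
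The second bound in (6) now follows from Lemma 1, because $D^2e^{-R^2/2}\le t^2$.

Lemma 1 also gives $u_{j,t/2}\le t^{-1/2}$. Let $Q$ be the law whose density with respect to standard Gaussian measure is
$$x\mapsto u_{j,t/2}\big(y+\sqrt{t/2}\,\Sigma^{1/2}x\big)\big/u_{j,t}(y).$$
By Gaussian integration by parts, its mean is $z=\sqrt{t/2}\,\Sigma^{1/2}\nabla\log u_{j,t}(y)$. Jensen's inequality gives
$$e^{|z|^2}\le\int e^{\langle z,x\rangle}\,dQ(x)\le\frac{e^{|z|^2/2}}{\sqrt t\,u_{j,t}(y)}.$$
Therefore
$$|\Sigma^{1/2}\nabla\log u_{j,t}|^2\le\frac4t\log\frac1{\sqrt t\,u_{j,t}}\le\frac4t\Big(\ell_t+\frac1{Du_{j,t}}\Big).$$
Multiply by $u_{j,t}$ and sum over $j$. ∎

### 3.2 One replacement

**Lemma 4.** *Let $t\ge0$, and let $x$ be distributed as $\xi_1$ or as $N(0,\Sigma/n)$. Put*
$$r_x(y)=\mathbb E\phi_t(y+x)-\phi_t(y)-\tfrac1{2n}\mathcal L\phi_t(y).$$
*Then $|r_x(y)|\le Cbf_t(y)$, and for every $\tau>0$,*
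$$|r_x(y)|\le\frac{C\tau}nI_t(y)+3\tau\big[f_t(y)-\mathbb Ef_t(y+x)\big]+\frac{C_p\Lambda b^p}{n\tau^{p-1}}f_t(y).\tag{7}$$

*Proof.* We start with a one-variable inequality. Let $v$ be positive, smooth and log-concave on $[0,1]$, with $v(0)=1$ and $v'(0)=\lambda$. Put $\eta(s)=v(s)-1-s\lambda$ and $A=\lambda^2e^{|\lambda|}$. We claim that for $s\in[0,1]$,
$$|\eta(s)|\le2e^{|\lambda|},\qquad|\eta(s)|\le3A-3\eta(1).\tag{8}$$

By log-concavity, $\theta(s)=1-e^{-s\lambda}v(s)$ is nondecreasing and lies in $[0,1)$. In particular $v(s)\le e^{s\lambda}$, which gives the first bound. Next,
$$\eta(s)=(e^{s\lambda}-1-s\lambda)-e^{s\lambda}\theta(s),$$
and the first term lies in $[0,A/2]$. If $\lambda\ge-1$, then $e^{s\lambda}\theta(s)\le3e^\lambda\theta(1)$. If $\lambda<-1$, then $e^{s\lambda}\theta(s)\le1\le A$. In both cases $|\eta(s)|\le\frac32A+3e^\lambda\theta(1)$. Since $e^\lambda\theta(1)\le A/2-\eta(1)$, the second bound follows.

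Apply (8) to $v_j(s)=u_{j,t}(y+sx)/u_{j,t}(y)$, for which $\lambda_j=\langle x,\nabla\log u_{j,t}(y)\rangle$. Since $x$ is centered with covariance $\Sigma/n$, Taylor's formula gives
$$r_x(y)=-\sum_ju_{j,t}(y)\,\mathbb E\Big[x_j\int_0^1\eta_j(s)\,ds\Big].\tag{9}$$

If $x$ has the law of $\xi_1$, then $|\lambda_j|\le3$. If $x$ is Gaussian, then $\lambda_j$ is centered Gaussian with the same variance as in the first case, hence at most $9$. Note also that $n^{-1/2}\le b$ and $n^{-p/2}\le\mathbb E|\xi_{1j}|^p$. So in both cases, using Cauchy–Schwarz in the Gaussian one,
$$\mathbb E\lambda_j^2e^{|\lambda_j|}\le C\,\mathbb E\lambda_j^2,\qquad\mathbb E|x_j|e^{|\lambda_j|}\le Cb,\qquad\mathbb E|x_j|^pe^{|\lambda_j|}\le C_p\Lambda b^p/n.$$
The first bound in (8) now gives $|r_x|\le Cbf_t$.

For (7), combine $|x_j|\le\tau+\tau^{1-p}|x_j|^p$ with both bounds in (8):
$$|x_j\eta_j(s)|\le3\tau\lambda_j^2e^{|\lambda_j|}-3\tau\eta_j(1)+2\tau^{1-p}|x_j|^pe^{|\lambda_j|}.$$
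Insert this in (9) and use the identities
$$\sum_ju_{j,t}(y)\,\mathbb E\lambda_j^2=\frac{I_t(y)}n,\qquad\sum_ju_{j,t}(y)\,\mathbb E\eta_j(1)=\mathbb Ef_t(y+x)-f_t(y).\qquad∎$$

### 3.3 Summing the replacements

Let $G_1,\dots,G_n$ have law $N(0,\Sigma/n)$. Let $V$ be uniform on $[0,h]$, where $h>0$ will be chosen later. All auxiliary variables are independent. Put
$$H_i=\xi_1+\dots+\xi_{n-i}+G_1+\dots+G_i,\qquad\Delta=\max_{0\le i\le n}\rho_0(H_i,Z),\qquad K=2g+\frac{2\Delta}h\ge1.$$
Fix $c\in\mathbb R^D$ and set
$$\alpha_i=\mathbb E\phi(H_i+V\mathbf 1-c),\qquad\beta_i=\mathbb Ef_0(H_i+V\mathbf 1-c).$$
Since $-f_0$ is the derivative of $\phi$ in direction $\mathbf 1$, (5) gives
$$0\le\beta_i=\frac{\mathbb P(H_i\le c+U)-\mathbb P(H_i\le c+U-h\mathbf 1)}h\le K.\tag{10}$$

For $0\le i<n$, let $t=i/n$ and $W=\xi_1+\dots+\xi_{n-i-1}+V\mathbf 1-c$. With fresh copies $\xi$ and $G$ of $\xi_1$ and $G_1$,
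$$\alpha_i-\alpha_{i+1}=\mathbb E[r_\xi(W)-r_G(W)],\qquad\beta_i=\mathbb Ef_t(W+\xi),\qquad\beta_{i+1}=\mathbb Ef_t(W+G).$$

We have $f_t(W)\le e^3f_t(W+\xi)$, and (10) holds for every $c$. Hence $\sup_{c'}\mathbb Ef_s(W-c')\le e^3K$ for $s=t$. The same holds for $s>t$, because $f_s$ is an average of translates of $f_t$.

For $i=0$, the first bound of Lemma 4 gives $|\alpha_0-\alpha_1|\le CbK$.

For $i\ge1$, Lemma 3 gives $\mathbb EI_t(W)\le CK\ell_t/t$ and
$$\mathbb Ef_t(W)-\beta_{i+1}=-\frac12\int_t^{t+1/n}\mathbb E\mathcal Lf_s(W)\,ds\le\frac{CK\ell_t}{nt}.$$
Consequently $\mathbb Ef_t(W)-\beta_i\le CK\ell_t/(nt)+\beta_{i+1}-\beta_i$. Apply (7) to both $\xi$ and $G$, with $\tau=\tau_i:=b(i/n)^{1/p}$. This yields
$$|\alpha_i-\alpha_{i+1}|\le\frac{C_pKb}n\,t^{1/p-1}\Big(\Lambda+\log\frac1t\Big)+3\tau_i(\beta_{i+1}-\beta_i).$$

The function $t^{1/p-1}(\Lambda+\log(1/t))$ is decreasing on $(0,1]$ and has integral $p\Lambda+p^2$. For the last term, summation by parts and (10) give
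$$\sum_{i=1}^{n-1}\tau_i(\beta_{i+1}-\beta_i)=\tau_{n-1}\beta_n-\sum_{i=1}^{n-1}(\tau_i-\tau_{i-1})\beta_i\le bK.$$
So there is a constant $A_p$, depending only on $p$, such that for all $c$ and $h$,
$$\sum_{i=0}^{n-1}|\alpha_i-\alpha_{i+1}|\le A_pKb\Lambda.\tag{11}$$

### 3.4 Removing the smoothing

Choose $i$ attaining $\Delta$, and put $\Gamma(c)=\mathbb P(H_i\le c)-\Psi(c)$ and $N=U-V\mathbf 1$. Since $H_n$ has the law of $Z$, (11) gives $|\mathbb E\Gamma(c+N)|\le A_pKb\Lambda$ for every $c$.

Let $w=h+b\log(8D)$. Since $\mathbb P(|U_j|>bs)=2/(1+e^s)$, we have $\mathbb P(\|N\|_\infty>w)\le1/4$. By monotonicity and (5), $\Gamma(c')\ge\Gamma(c)-2gw$ whenever $c\le c'\le c+2w\mathbf 1$. So if $\Gamma(c)\ge0$,
$$\mathbb E\Gamma(c+w\mathbf 1+N)\ge\tfrac34|\Gamma(c)|-2gw-\tfrac14\Delta.$$
If $\Gamma(c)<0$, the same lower bound holds for $-\mathbb E\Gamma(c-w\mathbf 1+N)$. Taking the supremum over $c$ gives
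$$\tfrac12\Delta\le A_pb\Lambda\,(2g+2\Delta/h)+2gw.$$
Choose $h=8A_pb\Lambda$. Then $\Delta\le8A_pgb\Lambda+8gw\le C_pgb\Lambda$, which proves Theorem C. ∎

## 4. Proof of Theorem A and the corollaries

By equivariance, assume $\mu=0$ and $\sigma_j=1$. Replace each clean or observed vector $X$ by $(X,-X)\in\mathbb R^D$, where $D=2d$. Both estimators are odd and $g$ is unchanged, so it suffices to bound $\rho_0$.

We have $L=\log(eD)\le3k$ and $\nu\ge1$. Set
$$M=10\nu(n/k)^{1/p},\qquad w=\frac{kM}{\sqrt n},\qquad r=\nu(k/n)^{1/2-1/p}=\frac w{10\sqrt k}.$$
The goal is the bound $C_pgw$. We may therefore assume $w\le1$, so that $r\le1/10$.

**Step 1: the truncated sum.** Let $\bar X_{ij}$ be $X_{ij}$ clipped to $[-M,M]$, and let $S=n^{-1/2}\sum_i\bar X_i$. By (1),
$$\mathbb E(X_{1j}-\bar X_{1j})^2\le\nu^pM^{2-p}\le r^2,\qquad|\mathbb ES_j|\le\sqrt n\,\nu^pM^{1-p}\le w.$$
In particular, the standard deviation $s_j$ of $\bar X_{1j}$ is at least $0.9$.

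The variables $\xi_{ij}=(\bar X_{ij}-\mathbb E\bar X_{ij})/(s_j\sqrt n)$ satisfy $|\xi_{ij}|\le3M/\sqrt n$ and $\|\xi_{ij}\|_{L^p}\le3\nu/\sqrt n$. So Theorem C applies with $b=3M/\sqrt n$ and $\Lambda=3k$.

Let $(Z,\bar Z)$ be centered Gaussian with the covariance of $(X_1,\bar X_1)$. The width of $\bar Z$ is at most $(g+Cr\sqrt L)/0.9\le Cg$. Theorem C, Lemma 2 and (5) give
$$\rho_0(S,Z)\le\rho_0(S-\mathbb ES,\bar Z)+\rho_0(\bar Z,Z)+\rho_0(Z+\mathbb ES,Z)\le C_pgw.\tag{12}$$

**Step 2: conditional anti-concentration.** By (5) and (12), $\mathbb P(|\chi_c(S)|\le s)\le C_pg(s+w)$.

Let $Y\ge0$ be a function of the rows $(X_i)_{i\in J}$. Replacing these rows by independent copies makes $S$ independent of $Y$ and preserves its law. It moves each coordinate of $S$ by at most $2|J|w/k$. Hence
$$\mathbb E\big[Y;\,|\chi_c(S)|\le s\big]\le C_pg\,\big(s+w+|J|w/k\big)\,\mathbb EY.\tag{13}$$
This estimate is what allows $\log d$ in place of $\log(nd)$.

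**Step 3: trimming versus truncation.** Put $\kappa=k-m+1$. The assumptions on $k$ give $k/2\le\kappa\le2k$, $\kappa\ge2$ and $e^\kappa\ge D$.

For $a\in\{1,2,4,\dots\}$, let $\mathcal B_a$ be the event that, for some $j$, either at least $\kappa$ of the values $|X_{ij}|$ exceed $aM$, or at least $a\kappa$ of them exceed $M$.

Suppose $\mathcal B_a$ fails. Then at most $k$ of the observed values in each coordinate lie outside $[-aM,aM]$, so all retained values lie inside. We make three comparisons.

- The retained sum $(n-2k)T_j$ differs by at most $2kaM$ from the sum of all $X'_{ij}$ clipped at level $aM$.
- Undoing the contamination changes that clipped sum by at most $2maM\le kaM$.
- Lowering the clipping level to $M$ then changes it by at most $a\kappa\cdot aM\le2ka^2M$.

Also $|nT_j^W-(n-2k)T_j|\le2kaM$. Let $\widetilde T$ denote either $(n-2k)T/\sqrt n$ or $\sqrt n\,T^W$. We have shown that
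$$\|\widetilde T-S\|_\infty\le7a^2w\quad\text{outside }\mathcal B_a.\tag{14}$$

Markov's inequality gives $\mathbb P(|X_{1j}|>aM)\le k/(100a^2n)$. Thus $\mathcal B_a$ is a union of events, each determined by at most $a\kappa$ rows, whose probabilities sum to at most
$$D\binom n\kappa\Big(\frac k{100a^2n}\Big)^\kappa+D\binom n{a\kappa}\Big(\frac k{100n}\Big)^{a\kappa}\le a^{-2\kappa}+a^{-a\kappa}\le2a^{-4}.$$
Here we used $\binom nl\le(en/l)^l$ and $ek/(100\kappa)\le1/e$. Applying (13) to each of these events gives
$$\mathbb P\big(\mathcal B_a,\ |\chi_c(S)|\le28a^2w\big)\le C_pgw\,a^{-2}.$$

For every outcome, $\mathcal B_a$ fails when $a$ is large enough. Use (14) at the smallest such $a$. By (4),
$$|\mathbb P(\widetilde T\le c)-\mathbb P(S\le c)|\le\mathbb P(|\chi_c(S)|\le7w)+\sum_a\mathbb P\big(\mathcal B_a,\ |\chi_c(S)|\le28a^2w\big)\le C_pgw.$$
Together with (12), this proves the theorem for $T^W$.

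For $T$, we have $\rho_0(\sqrt nT,Z)=\rho_0(\widetilde T,(1-2k/n)Z)$. Since $2k/n\le2r$, Lemma 2 gives $\rho_0((1-2k/n)Z,Z)\le Cgw$. This proves Theorem A. ∎

**Proof of Corollary D.** Take $k=\lceil\log d\rceil$ in Steps 1 and 2, which do not use $k<n/2$. Put
$$Y_i=n^{-1/2}\|X_i\|_\infty1\{\|X_i\|_\infty>M\},\qquad Y=\sum_iY_i.$$
Then $\|n^{-1/2}\sum_iX_i-S\|_\infty\le Y$. As in Step 1, $\mathbb EY\le w$ and $\operatorname{Var}Y\le r^2$, so $\mathbb EY^2\le2w^2$.

Each term of $Y^2=\sum_{i,l}Y_iY_l$ depends on at most two rows. By (13),
$$\mathbb P\big(Y>aw,\ |\chi_c(S)|\le2aw\big)\le(aw)^{-2}\,\mathbb E\big[Y^2;|\chi_c(S)|\le2aw\big]\le C_pgw/a.$$
Sum over $a=1,2,4,\dots$, add $\mathbb P(|\chi_c(S)|\le w)\le C_pgw$, and use (4) and (12). ∎

**Proof of Corollary E.** Return to the original coordinates and put $\delta_k=\nu g\sqrt n(k/n)^{1-1/p}$. We may assume $\delta_k\le1$. Let $F^*$ be the conditional distribution function in the statement, and let $F$ be the distribution function of $\|Z\|_\infty$.

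Put $Y_i=(X_{2i-1}-X_{2i})/\sqrt2$ and take a second independent set of signs $\epsilon'_i$. The vectors $(\epsilon_iY_i,\epsilon'_iY_i)\in\mathbb R^{2d}$ are i.i.d. and centered, with covariance $\Sigma\oplus\Sigma$. They satisfy (1) with $\sqrt2\nu$, their width is at most $2g$, and at most $m$ of them are contaminated.

Theorem A therefore bounds both $|\mathbb EF^*(t)^2-F(t)^2|$ and $|\mathbb EF^*(t)-F(t)|$ by $C_p\delta_k$. Hence $\mathbb E(F^*(t)-F(t))^2\le C_p\delta_k$ for every $t$.

Since $F^*$ is a distribution function and $F$ is a continuous one, $\sup_t|F^*-F|^3\le3\int(F^*-F)^2\,dF$. Take expectations, use Jensen's inequality, and apply Theorem A to $T$. ∎

## 5. Proof of Theorem B

For the upper bound, apply Theorem A with $k=2m+\lceil\log d\rceil$. If this $k$ is at least $n/2$, then $\delta\ge c$ and there is nothing to prove.

For the lower bound, put
$$\gamma_d=\min\{\gamma,\sqrt{\log d}\},\qquad\delta(x)=\nu\gamma_d\sqrt n\,(x/n)^{1-1/p},$$
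$$B=\big\lfloor\min\{\sqrt d,e^{\gamma^2/9}\}\big\rfloor,\qquad\lambda=\sqrt{\log2B}.$$
Then $\lambda\ge\gamma_d/3$, $\sqrt2\lambda+1\le\gamma$ and $2B\le d$. Write $\operatorname{osc}(v)=\max_jv_j-\min_jv_j$, which is a seminorm.

### 5.1 From testing to Gaussian approximation

The next lemma says that Gaussian approximation must fail when the unavoidable estimation error is much larger than the Gaussian fluctuation.

**Lemma 5.** *There is an absolute constant $c_0\in(0,1]$ with the following property. Let $(Q_\omega)$ be a finite family of laws on $\mathbb R^{d_0}$, where $Bd_0\le d$, whose centered coordinates have $L^p$ norm at most $\nu/2$. Let $\mu_\omega$ be the mean of $Q_\omega$, and let $Z^\omega$ be centered Gaussian with its covariance. Suppose that for some $h>0$:*

1. *$\sqrt n\operatorname{osc}(\mu_\omega-\mu_{\omega'})\ge4h$ whenever $\omega\ne\omega'$;*
2. *$\mathbb E\|Z^\omega\|_\infty\le c_0h$ for all $\omega$;*
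3. *for some rule that alters at most $m$ of $n$ i.i.d. observations from $Q_\omega$, every randomized guess of a uniformly chosen $\omega$ from the altered sample is wrong with probability at least $1/4$.*

*Then $\mathfrak R\ge c\min\{1,\gamma_dh\}$.*

*Proof.* Shrinking $h$ and all the laws by a common factor preserves the hypotheses. So assume $h\le1/(2\lambda)\le1$.

For $\theta\in\mathbb R^B$, consider the vector with coordinates
$$X_{lj}=\theta_l+N_l+Y_j\qquad(l\le B,\ j\le d_0),$$
where $N\sim N(0,I_B)$ and $Y\sim Q_\omega$ are independent. Fill any remaining coordinates with copies of $X_{11}$. The variances are at least $1$, the centered $L^p$ norms are at most $\nu$, and the width is at most $\sqrt2\lambda+1$. So the law belongs to $\mathcal P$. The adversary alters the $Y$ parts as in hypothesis 3.

Let $\psi(t)=\mathbb P(|N_1|\le t)$ and $F=\psi^B$. By (5), $F$ is $\sqrt2\lambda$-Lipschitz. The Gaussian counterpart $Z$ of $X$ has coordinates $N_l+Z_j^\omega$. Therefore
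$$\mathbb P(\|Z\|_\infty\le t)\ge\mathbb EF(t-\|Z^\omega\|_\infty)\ge F(t)-\sqrt2c_0\lambda h.\tag{15}$$

Now fix an estimator $\hat\mu$. Draw $\omega$ uniformly, and independently draw the $\sqrt n\theta_l$ i.i.d. from $N(0,A^2)$. Put
$$O_l=\sqrt n\operatorname{osc}(\hat\mu_{l\,\cdot}-\mu_\omega).$$
If $O_l<2h$, hypothesis 1 shows that minimizing $\operatorname{osc}(\hat\mu_{l\,\cdot}-\mu_{\omega'})$ over $\omega'$ recovers $\omega$. This is a randomized guess based on the altered $Y$ sample, so $\mathbb P(O_l\ge2h)\ge1/4$. Thus the fraction $\zeta$ of blocks $l$ with $O_l\ge2h$ satisfies $\mathbb E\zeta\ge1/4$.

Condition on $\omega$, on the altered $Y$ sample, on all $n$ observations of $\theta+N$, and on the estimator's randomness. This fixes $\hat\mu$ and every $O_l$. The variables $\sqrt n\theta_l$ are conditionally independent Gaussians with variance $\alpha^{-2}$, where $\alpha=\sqrt{1+A^{-2}}$.

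The event $\{\sqrt n\|\hat\mu-\mu\|_\infty\le t\}$ confines each $\sqrt n\theta_l$ to an interval of length $(2t-O_l)_+$. Its conditional probability is therefore at most
$$\prod_l\psi\big(\alpha(t-O_l/2)\big)\le F(\alpha t)^{1-\zeta}F(\alpha(t-h))^\zeta\le(1-\zeta)F(\alpha t)+\zeta F(\alpha(t-h)).$$
Take expectations, compare with (15), and let $A\to\infty$. This gives
$$\mathfrak R\ge\tfrac14\sup_t\,[F(t)-F(t-h)]-\sqrt2c_0\lambda h.$$

By the classical Gumbel limit for Gaussian maxima, $F$ puts mass at least $1/2$ on some interval of length $C/\lambda$, uniformly in $B\ge1$. Covering this interval by intervals of length $h$ shows that the supremum is at least $c\lambda h$. Choosing $c_0$ small enough completes the proof. ∎

### 5.2 Three constructions

In (a) and (b), given $q\in(0,1]$, we set
$$M=\tfrac14\nu q^{-1/p},\qquad h=\tfrac14\sqrt n\,qM=\tfrac1{16}\nu\sqrt n\,q^{1-1/p}.$$
If $J$ is Bernoulli with parameter at most $q$, then $\|MJ-\mathbb EMJ\|_{L^p}\le\nu/2$. Note also that $M\sqrt q=4h/\sqrt{nq}$.

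**(a) Contamination.** Suppose $m\ge m_0:=32/c_0^2$. Take $q=m/(2n)$, $d_0=2$, $\omega=\pm1$ and $Y=(0,\omega MJ)$, where $J$ is Bernoulli($q$).

Hypothesis 1 holds because the oscillation is $2qM$. Hypothesis 2 holds because $\mathbb E\|Z^\omega\|_\infty\le M\sqrt q\le c_0h$.

By Markov's inequality, with probability at least $1/2$ at most $m$ observations are nonzero. In that case the adversary sets them all to zero, and the sample carries no information about $\omega$. So hypothesis 3 holds, and
$$\mathfrak R\ge c\min\{1,\delta(m)\}\qquad(m\ge m_0).\tag{16}$$

**(b) A planted coordinate.** Let $d_0=\lfloor\min\{\sqrt d,e^n\}\rfloor$ and $\ell=\log d_0\le n$. Suppose $\ell\ge\ell_0$. The absolute constants $\ell_0\ge2$ and $\eta\in(0,1/e]$ are chosen below. Put $q=\ell/(4n\log(1/\eta))$.

For $\omega\in\{1,\dots,d_0\}$ let $Y_j=MJ_j$. The $J_j$ are independent Bernoulli variables, with parameter $q$ if $j=\omega$ and $\eta q$ otherwise. No contamination is used.

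Hypothesis 1 holds because the oscillation is $2(1-\eta)qM\ge qM$. For hypothesis 2,
$$\mathbb E\|Z^\omega\|_\infty\le M\sqrt q\,\big(1+2\sqrt{\eta\ell}\big)=8h\sqrt{\log(1/\eta)}\,\big(\ell^{-1/2}+2\sqrt\eta\big).$$
This is at most $c_0h$ if we first choose $\eta$ small and then $\ell_0$ large.

For hypothesis 3, let $Q_0$ be the law in which every parameter is $\eta q$. Then $\mathrm{KL}(Q_\omega^n\|Q_0^n)\le nq\log(1/\eta)=\ell/4$. By Fano's inequality, every guess is wrong with probability at least $1-(\ell/4+\log2)/\ell\ge1/4$.

Lemma 5 gives $\mathfrak R\ge c\min\{1,\delta(\ell)\}$. Since $\ell\ge\frac14\min\{\log d,n\}$ and $\delta(n)\ge1$, we conclude that
$$\mathfrak R\ge c\min\{1,\delta(\log d)\}.\tag{17}$$

**(c) Small $d$ or small $n$.** Put $s=\min\{1,\frac\nu2(2n)^{-1/2+1/p}\}$. Under $P_0$, all coordinates equal a single standard Gaussian variable. Under $P_1$, we add $s\sqrt{2n}\,J\epsilon$ to the second coordinate, where $J$ is Bernoulli($1/(2n)$), $\epsilon$ is a uniform sign, and all variables are independent.

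Both laws are centered and belong to $\mathcal P$. As measures, $P_1^n\ge(1-\frac1{2n})^nP_0^n\ge\frac12P_0^n$.

Consider the rectangle $[0,s/4]^2\times\mathbb R^{d-2}$. The Gaussian counterpart of $P_0$ gives it mass at least $s/12$. The Gaussian counterpart of $P_1$ gives it mass at most $(s/4)^2/(2\pi s)\le s/100$. An estimator with error at most $x$ under both laws must therefore satisfy
$$s/100+x\ge\tfrac12(s/12-x).$$
Hence $\mathfrak R\ge s/50$.

If $\ell<\ell_0$, then $d$ or $n$ is bounded by an absolute constant. In either case $s\ge c\min\{1,\delta(\log d)\}$. So (17) holds for all $n$ and $d$.

**Conclusion.** If $m<m_0$, then $\delta(m)\le C\delta(\log d)$, so (17) implies (16) for these $m$ as well. Finally, $\delta=\delta(m+\log d)\le\delta(m)+\delta(\log d)$. Thus (16) and (17) give $\mathfrak R\ge c\min\{1,\delta\}$. ∎
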